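\documentclass[aps,pre,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Exact exponents for noise-induced ignition of scale-free neuronal networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how long weak noise takes to activate a finite fraction of a scale-free network of stochastic excitatory and inhibitory neurons. The network is quenched, has $N$ neurons and degree exponent $2<\gamma<3$, and is treated without a mean-field approximation. At noise level $N^{-s}$, ignition takes a bounded time if $s<1/(\gamma-1)$. For larger $s$, we prove that it takes a time $N^{\theta(s)+o(1)}$, where $\theta$ is an explicit piecewise linear function. This gives the finite-size exponent of the critical noise for every observation time that is a power of $N$. The kinks of $\theta$ mark changes in the rare coincidence of noise events that activates the hubs. The exponents do not depend on the strength or speed of inhibition, or on random removal of a fixed fraction of neurons. The rate equations of the model predict a different finite-size exponent.
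\end{abstract}

\maketitle

\section{Introduction}

Neuronal networks contain hubs \cite{eguiluz,bonifazi}, and their neurons fire spontaneously \cite{faisal}. A hub collects spontaneous spikes from many cells, so these two features together can make a quiet network unstable. Holstein, Goltsev, and Mendes \cite{hgm} examined this effect in a cortical model with stochastic neurons \cite{goltsev}. From rate equations, they concluded that the critical noise level vanishes in an infinite network whose degree distribution has a divergent second moment. Their simulations suggested a power law $F_c\propto N^{-\sigma}$. They did not derive $\sigma$.

The closest rigorous results concern bootstrap percolation, in which seeds are placed once and active vertices stay active. On scale-free networks its threshold vanishes \cite{baxter}. Amini and Fountoulakis \cite{af} proved that, for $2<\gamma<3$ and maximum degree of order $N^{1/(\gamma-1)}$, the critical seed density is $N^{-1/(\gamma-1)}$. More general weights and directed graphs were treated in Refs.~\cite{fkkm,detering}. Einarsson \emph{et al.} \cite{einarsson} added inhibitory vertices on classical random graphs. Karbasi, Lengler, and Steger \cite{karbasi} extended their results on the final activity to networks with explosive spreading, including scale-free ones. Threshold dynamics with recovery has been studied on random graphs \cite{nam} and lattices \cite{olesker}. The initiation of bursts in neuronal cultures has been modeled by quorum percolation \cite{eckmann,orlandi}.

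Noise differs from a single set of seeds because it tries again and again. A network below the bootstrap threshold is eventually ignited by a rare fluctuation, so its critical noise depends on how long it is observed. Large deviations are known for subcritical bootstrap percolation on classical random graphs \cite{angel} and for subgraph counts in scale-free graphs \cite{michielan}. To our knowledge, neither the probability of a subcritical outbreak nor the waiting time for ignition has been found for scale-free networks, even without inhibition.

Here we find the exponent of the waiting time in the presence of inhibition, deactivation, and persistent noise. We prove that $\sigma=1/(\gamma-1)$ for short observations, which carries the threshold of Ref.~\cite{af} over to the cortical model. This value is the end point of a whole curve of exponents, which we obtain exactly. Section~\ref{sec:model} defines the model and Sec.~\ref{sec:results} presents the results. The proofs are in the Appendices.

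\section{Cortical circuit model}
\label{sec:model}

\subsection{Scale-free network}

We use the directed static model \cite{goh,lee,hgm}. Fix $2<\gamma<3$ and give neuron $v=1,\dots,N$ the weight
\begin{equation}
x_v=(N/v)^{\lambda},\qquad \lambda=\frac{1}{\gamma-1}.
\end{equation}
Each connection $u\to v$ with $u\ne v$ is present independently with probability
\begin{equation}
p_{uv}=1-\exp(-K_Nx_ux_v/N),\qquad K_N=KN^2\Big/\Big(\sum_v x_v\Big)^2 .
\end{equation}
The constant $K>0$ is the limiting mean degree, and $K_N\to K(1-\lambda)^2$. If $u\to v$, we call $u$ an in-neighbor of $v$. Each neuron is independently excitatory with probability $g_e>0$ and inhibitory with probability $g_i=1-g_e$. The network is drawn once and then kept fixed.

This corresponds to the case $K_{ab}=K$ used in the dynamical simulations of Ref.~\cite{hgm}. That paper ranks the two populations separately, whereas we assign types independently, as in Ref.~\cite{einarsson}. The limiting degree distributions are the same.

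\subsection{Stochastic dynamics}

A neuron with $n$ active excitatory and $m$ active inhibitory in-neighbors is \emph{suprathreshold} if
\begin{equation}
n-Jm\ge\Omega .
\end{equation}
Here $J\ge0$ and the integer $\Omega\ge3$ are fixed. We take the rules of Ref.~\cite{hgm} in continuous time. An inactive excitatory neuron is activated by noise at rate $f_e$, and at an additional rate $\mu_e$ while it is suprathreshold. An active one turns off at rate $\mu_e$ while it is not suprathreshold. Inhibitory neurons have rates $f_i$ and $\mu_i$. The noise level is
\begin{equation}
F=\frac{f_e}{f_e+\mu_e}=\frac{f_i}{f_i+\mu_i}\le\frac12 .
\end{equation}
The rates $\mu_e,\mu_i>0$ are fixed, and the time unit is chosen so that both are at most $1/2$. All neurons are inactive at time $0$.

The following construction gives the same process. Each neuron has a Poisson clock of rate $1$. Each ring is \emph{noisy} with probability $F$. Independently, it is \emph{effective} with probability $f_e+\mu_e$ or $f_i+\mu_i$, according to the type of the neuron. After an effective ring, the neuron is active if the ring was noisy or the neuron was suprathreshold, and inactive otherwise. Other rings change nothing.

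\section{Noise-induced ignition}
\label{sec:results}

\subsection{Ignition time}

The ignition time $T$ is the first time at which at least $\delta N$ neurons are active simultaneously. We write ``whp'' for ``with probability tending to $1$ as $N\to\infty$'', where probability refers to both the network and the dynamics. For $s>\lambda$, put
\begin{equation}
\Delta=\frac{(\gamma-2)^2}{\gamma-1},\qquad a=s-\lambda,\qquad b=s-(3-\gamma)=a+\Delta,\qquad c=\max(0,s-1+\Delta).
\end{equation}

\begin{theorem}
There is a constant $\delta>0$, independent of $J$, $\mu_i$, and the noise level, such that the following holds for $F=N^{-s+o(1)}$.

(i) If $0\le s<\lambda$, then $T\le2$ whp.

(ii) If $s>\lambda$, then $\ln T/\ln N$ converges in probability to
\begin{equation}
\label{theta}
\theta(s)=\sum_{r=1}^{\Omega-1}\min(ra,\,b)+\min\big((\Omega-1)a+c,\;b\big).
\end{equation}
\end{theorem}

Equation (\ref{theta}) has a simple interpretation. Call a neuron activated by noise a \emph{seed}. A given top hub has an active seed among its in-neighbors with probability about $N^{-a}$. The top hubs are all interconnected, so the first of them needs $\Omega$ seeds, the second needs $\Omega-1$, and so on. Supplying one private seed to each of $r$ hubs has probability $N^{-ra}$. Alternatively, noise can activate one of the roughly $N^{3-\gamma}$ neurons that project to all these hubs, which has probability $N^{-b}$. Each minimum in Eq.~(\ref{theta}) selects the more likely option.

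The last step is special. Once $\Omega-1$ hubs are active, about $N^{3-\gamma}$ neurons lack only one input, and one of them receives it with probability about $N^{-c}$.

The slope of $\theta$ is the number of noise events that must coincide. It is $(\Omega-1)(\Omega+2)/2$ just above $s=\lambda$ and falls in steps to $\Omega$. For example, if $\gamma=5/2$ and $\Omega=3$, then $\theta=5s-10/3$ for $2/3<s\le5/6$, and $\theta=3s-5/3$ for $s\ge5/6$.

\subsection{Critical level of noise}

The function $\theta$ increases continuously and strictly from $0$ to $\infty$. Suppose that the network is observed for a time $N^{\chi}$ with $\chi>0$. By the Theorem, whp it ignites if $s<\theta^{-1}(\chi)$ and does not if $s>\theta^{-1}(\chi)$. In this sense,
\begin{equation}
F_c=N^{-\sigma(\chi)+o(1)},\qquad \sigma=\theta^{-1}.
\end{equation}
The first and last linear pieces are
\begin{equation}
\sigma(\chi)=\frac1{\gamma-1}+\frac{2\chi}{(\Omega-1)(\Omega+2)}
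\qquad\text{and}\qquad
\sigma(\chi)=\frac{\chi+\lambda+(\Omega-1)(3-\gamma)}{\Omega}.
\end{equation}
For every observation time between $2$ and $N^{o(1)}$, the exponent is $\sigma=1/(\gamma-1)$.

This gives $\sigma\approx0.83$ at $\gamma=2.2$ and $\sigma\approx0.56$ at $\gamma=2.8$. The values fitted in Ref.~\cite{hgm} are $0.82$ and $0.7$. The second pair does not agree. Our result is asymptotic, and at $\gamma=2.8$ the large parameter $x_1^2/N$ is only $N^{1/9}$. We have not tested whether this explains the difference.

\subsection{Comparison with the rate equations and bootstrap percolation}

For our network, the steady-state equations of Ref.~\cite{hgm} reduce to $\tilde\rho=F+(1-F)\tilde\Psi(\tilde\rho)$. Here $\tilde\Psi$ is the average, weighted by $x_v$, of the probability that Poisson inputs with means proportional to $x_v\tilde\rho$ make $v$ suprathreshold. If $\tilde\rho=o(N^{-\lambda})$, all these means are small, and
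\begin{equation}
\tilde\Psi\asymp N^{-1}\sum_v x_v^{\Omega+1}\tilde\rho^{\,\Omega}\asymp N^{\lambda(\Omega+1)-1}\tilde\rho^{\,\Omega}.
\end{equation}
A solution obeys $F\le\tilde\rho$ and $\tilde\Psi\le2\tilde\rho$. One with $\tilde\rho=o(N^{-\lambda})$ can therefore exist only if
\begin{equation}
s\ge\sigma_{\rm MF}=\lambda+\frac{2\lambda-1}{\Omega-1}>\lambda .
\end{equation}
For $\lambda<s<\sigma_{\rm MF}$, the rate equations have lost this quiet state, while the stochastic network stays quiet for a time that is a power of $N$. The equations replace the rare activation of a hub by a permanent small input to all its targets.

The proof also gives a large-deviation result for bootstrap percolation with threshold $\Omega$ on the same directed network. With independent seeds of density $N^{-s}$, $s>\lambda$, the probability that $\delta N$ vertices become active is $N^{-\theta(s)+o(1)}$ (Appendix~\ref{app:plan}). The corresponding result of Ref.~\cite{af} is that this probability tends to zero.

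\subsection{Inhibition and random damage}

Equation (\ref{theta}) contains none of $J$, $g_i$, and $\mu_i/\mu_e$. It holds even if the mean synaptic input is strongly negative. At each stage of growth there is a range of degrees in which neurons have only a few active in-neighbors. Enough of these neurons receive excitation and no inhibition to continue the growth.

The proofs use only that a non-excitatory neuron contributes an input in $[-J,0]$, and the $\delta N$ active neurons that they produce are excitatory. A removed neuron acts as a non-excitatory neuron of efficacy zero. Hence the Theorem remains true, with a smaller $\delta$, if neurons are removed independently with any fixed probability less than $1$.

\section{Conclusion}

We have found the exact exponent of the time that noise needs to ignite a scale-free network of excitatory and inhibitory neurons. The finite-size exponent of the critical noise equals $1/(\gamma-1)$ for short observations and grows piecewise linearly with the exponent of the observation time. Inhibition and random damage do not change it. Our results concern the first passage to macroscopic activity. They do not describe the subsequent state or its oscillations, and they do not cover the boundary cases $s=\lambda$ and $\gamma=3$.

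\appendix

\section{Growth of activity in the presence of inhibition}
\label{app:growth}

Put $\beta=\gamma-2$ and $\ell=\ln^2N$. Then $\lambda(1+\beta)=1$ and $\Delta=\beta(1-\lambda)=\lambda-(1-\beta)$. The symbol $\lesssim$ hides a constant factor. An event is \emph{negligible} if its probability decays faster than every power of $N$. We write $x(A)$ for the total weight of a set $A$. The constant $\kappa>0$ is taken sufficiently small once the model parameters and $s$ are fixed. Constants in $O(\kappa)$ do not depend on $\kappa$.

We have $p_{uv}\asymp\min(1,x_ux_v/N)$, $\sum_vx_v\asymp N$, $\sum_vx_v^2\asymp N^{2\lambda}$, and
\begin{equation}
\label{sums}
\#\{v:x_v\ge z\}\le Nz^{-1-\beta},\qquad
\sum_{x_v\ge z}x_v\lesssim Nz^{-\beta},\qquad
\sum_{x_v\le z}x_v^2\lesssim Nz^{1-\beta}.
\end{equation}
For $N^{1/2}\le X\le N$, the band $D_X=\{v:N/X\le x_v<2N/X\}$ has size of order $N(X/N)^{1+\beta}$.

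We reveal the network in order of activation, as in Ref.~\cite{jltv}. Revealing types at activation and counting targets without inhibitory input are ideas from Ref.~\cite{einarsson}. Spreading through weight bands appears in Ref.~\cite{af}.

A neuron is \emph{touched} at its first ring that is noisy or occurs while it is suprathreshold. It is \emph{recruited} if that ring is not noisy. Untouched neurons are inactive, and their types and outgoing connections have had no influence. We reveal these only at the touch. Let $M(t)$ be the total weight touched by time $t$.

Fix a stopping time $\tau$. A neuron touched after $\tau$ is \emph{good} if it is excitatory, the touching ring is effective, and its clock does not ring during the next unit of time. We reveal this at the touch as well. Given the past, the neuron is good with probability at least $p_0=g_e\mu_e\exp(-1)$. Good neurons stay active until $\tau+1$. Let $G(t)$ be their total weight at time $t$.

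Take three half-lines, which we call axes: one for good neurons, one for other excitatory neurons, and one for inhibitory neurons. On each axis, every target $v$ has an independent Poisson process of intensity $K_Nx_v/N$. When $u$ is touched, it receives the next unused interval of length $x_u$ on its axis. We set $u\to v$ if $v\ne u$ has a point in that interval. This generates the connections with the correct law.

Let $X$ range over the values $2^jX_0\le N$, $j\ge0$, for a deterministic $X_0\ge N^{1/2}$. The following facts hold outside a negligible event.

\emph{(F1)} Let $Q(t)^2$ be the sum of $x_v^2$ over neurons touched in $(\tau,t]$. For all $t\ge\tau$,
\begin{equation}
G(t)\ge p_0[M(t)-M(\tau)]-Q(t)\ln N .
\end{equation}
Also, whenever $n\ge\ell^2$ neurons of $D_X$ have been touched after $\tau$, at least $p_0n/2$ of them are good.

Indeed, by Hoeffding's lemma, $\exp\{u(p_0[M-M(\tau)]-G)-u^2Q^2/8\}$ is a supermartingale for each $u>0$. It ever exceeds $e^{\ell/2}$ with probability at most $e^{-\ell/2}$. Take a union bound over $O(\ln N)$ dyadic values of $u$, and choose one with $\ln N\le uQ\le2\ln N$. The second claim follows in the same way with unit weights.

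\emph{(F2)} Take any $\Omega$ disjoint intervals of lengths $m_j\ge1$ within $[0,\sum_vx_v]$ on the two excitatory axes. The number of $v\in D_X$ with a point in each of them, and no point in $[0,X]$ on the inhibitory axis, is at least
\begin{equation}
\label{pool}
C^{-1}N(X/N)^{1+\beta}\prod_{j=1}^{\Omega}\min(1,m_j/X)-\ell .
\end{equation}
To see this, shrink the intervals to a grid of mesh $1/4$. There are polynomially many choices. For each choice the count is a sum of independent indicators, and Chernoff's bound applies. Note that if $M<X$ and the intervals are filled by disjoint sets of active neurons, then every untouched neuron counted here is suprathreshold.

\emph{(F3)} Let $R_X(t)$ be the number of untouched suprathreshold neurons in $D_X$. Over any time interval containing $n$ touches in $D_X$, we have $\int R_X\,dt\le2n+\ell$.

Indeed, these touches occur at rate at least $R_X$. After a time change, it suffices to note that a sum of $n+1$ unit exponentials exceeds $2n+\ell$ with probability at most $2e^{-\ell/2}$, and to take a union bound.

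\emph{(F4)} For a given $t$ with $FNt\ge\ell^2$, either $M(\tau+t)>N/2$ or $G(\tau+t)\gtrsim FNt$. This holds because good neurons appear at rate at least $p_0FN/2$ while $M\le N/2$.

\begin{lemma}
\label{lem:growth}
There are constants $C_0,\delta_0,\delta>0$ with the following property. Let $N^{1/2+\kappa}\le X_0=o(N)$. Suppose that $M(\tau)\le X_0/2$, that $M(t_*)\ge X_0$ for some $t_*\le\tau+1/2$, and that
\begin{equation}
\label{Qcond}
Q\big(t_*+C_0(X/N)^{1-\beta}\big)\le X/\ell\qquad\text{for }X_0\le X\le\delta_0N .
\end{equation}
Then, outside a negligible event, $T\le\tau+1$.
\end{lemma}

\begin{proof}
We show by induction that $M$ reaches $X=2^jX_0\le\delta_0N$ by time $t_*+C_0(X/N)^{1-\beta}$. For small $\delta_0$, this time is at most $\tau+1$.

Let $j\ge1$, and consider earlier times at which $X/2\le M<X$. By (F1) and Eq.~(\ref{Qcond}), $G\ge p_0X/5$, and each good neuron weighs at most $X/\ell$. The good neurons can therefore be split into $\Omega$ consecutive groups of weight at least $p_0X/(6\Omega)$. At most $X^2/N$ neurons of $D_X$ have been touched. For small $\delta_0$, this is a small fraction of the count in (F2), so $R_X\gtrsim N(X/N)^{1+\beta}$. By (F3), this stage lasts at most $C(X/N)^{1-\beta}$. Choosing $C_0=C/(1-2^{\beta-1})$ completes the induction.

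After the last stage, (F1) gives $G\gtrsim\delta_0N$. Any $n$ neurons weigh at most $O(N^\lambda n^{1-\lambda})$. Hence there are at least $\delta N$ good neurons, all active. None of the constants depends on $J$, $\mu_i$, or $F$.
\end{proof}

\begin{lemma}
\label{lem:start}
Fix $1/2<\xi\le\lambda$ and $0<\eta\le(1-\xi)(1-\beta)$, and let $X_0=N^{\xi+2\kappa}$. Suppose that at most $N^{O(\kappa)}$ neurons of $D_{X_0}$ are touched by time $\tau$. Consider a period within $[\tau,\tau+1]$ during which $M<X_0$ and the following neurons are active:

(a) $\Omega-1$ excitatory neurons of weight at least $N^{\xi-O(\kappa)}$, touched by time $\tau$;

(b) the neurons filling a further interval of length at least $N^{\beta(1-\xi)+\eta-\kappa}$ on an excitatory axis.

Outside a negligible event, this period lasts at most $N^{-\eta+O(\kappa)}$.
\end{lemma}

\begin{proof}
Let $n$ be the current number of neurons of $D_{X_0}$ touched after $\tau$. With the intervals in (a) and (b), the count (\ref{pool}) is at least $N^{\eta-O(\kappa)}$. If $n\ge\ell^2$, use instead of (b) the occupied part of the good axis. By (F1), its length is at least $p_0nN/(2X_0)$, so the count is at least $nN^{(1-\xi)(1-\beta)-O(\kappa)}$.

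After subtracting the touched neurons, we get $R_{X_0}\ge(n+1)N^{\eta-O(\kappa)}$ in both cases. By (F3), the next touch takes a time at most $\ell N^{-\eta+O(\kappa)}/(n+1)$. Summing over $n\le N$ proves the claim.
\end{proof}

\section{Ignition in bounded time}
\label{app:fast}

Here we prove part (i). First, whp,
\begin{equation}
\label{rung}
\Big(\sum_{v\text{ has rung by }t}x_v^2\Big)^{1/2}\lesssim(Nt\ell)^{\lambda}\qquad\text{for all }1/N\le t\le2 .
\end{equation}
For a dyadic $t$, some neuron with index below $1/(t\ell)$ has rung with probability at most $1/\ell$. The remaining neurons contribute $O((Nt\ell)^{2\lambda}/\ell)$ to the mean of the sum. Markov's inequality and a union bound over dyadic $t$ give Eq.~(\ref{rung}). If $1/N\le t_*\le1/2$, it follows that
\begin{equation}
Q\big(t_*+C_0(X/N)^{1-\beta}\big)\lesssim\ell^{\lambda}\big[(Nt_*)^\lambda+X(N/X^2)^{\beta\lambda}\big].
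\end{equation}
Thus Eq.~(\ref{Qcond}) holds whenever $X_0$ exceeds both $N^{1/2}$ and $(Nt_*)^\lambda$ by a power of $N$.

\emph{Case $s\le\beta/2$.} Take $\tau=0$, $t_*=N^{s-1/2+2\kappa}$, and $X_0=FNt_*/2=N^{1/2+2\kappa+o(1)}$. Noise alone gives $M(t_*)\ge X_0$ whp. Since $(Nt_*)^\lambda\le N^{1/2+2\lambda\kappa}$, Lemma~\ref{lem:growth} applies.

\emph{Case $\beta/2<s<\lambda$.} Put
\begin{equation}
\xi=\frac{1+s}{\gamma}\in(\tfrac12,\lambda),\qquad
t_1=N^{s-\xi+\kappa}=N^{\xi/\lambda-1+\kappa},\qquad
z=N^{\xi-4\kappa/(1-\beta)} .
\end{equation}
Let $S$ be the set of neurons with a noisy ring by time $t_1$. Whp, $x(S)\le FNt_1\ln N=N^{1-\xi+\kappa+o(1)}$. Let $\tau$ be the first time that $\Omega-1$ excitatory neurons of weight at least $z$ are active, or $t_1$ if that is earlier.

The expected number of neurons lighter than $z$ that ring by $t_1$ and have two in-neighbors in $S$ is $O(t_1(Ft_1)^2Nz^{1-\beta})=N^{-\kappa+o(1)}$. The first neuron lighter than $z$ to be recruited by time $\tau$ would be such a neuron. So whp all neurons recruited by time $\tau$ weigh at least $z$.

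Each recruited neuron is excitatory and becomes active with conditional probability at least $p_0$. For fixed $j$, whp none of the first $j$ recruited neurons rings again by $t_1$. Hence
\begin{equation}
\label{tight}
\PP(\text{more than $j$ neurons are recruited by }\tau)\le\PP[\mathrm{Bin}(j,p_0)<\Omega-1]+o(1).
\end{equation}

We next show that $\tau<t_1$ whp. Condition on the types and on the marked clocks. Let $S_0$ consist of the excitatory neurons of weight at most $2$ whose only ring before $t_1$ is noisy, effective, and earlier than $t_1/2$. Whp $|S_0|\gtrsim FNt_1$. Also, whp there are $N^{\gamma\kappa+o(1)}$ neurons outside $S$ that ring in $(t_1/2,t_1)$ and have weight within a factor $2$ of $1/(Ft_1\ln N)$. Fix $j$. Independently, with probability at least $(\ln N)^{-O(1)}$, each of them has at least $\Omega+Jj$ in-neighbors in $S_0$ and none in $S\setminus S_0$. Whp more than $j$ of them have this property.

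If at most $j$ neurons were recruited before $t_1$, all these neurons would be suprathreshold when they ring, which is a contradiction. So whp more than $j$ are recruited before $t_1$. Letting $j\to\infty$ in Eq.~(\ref{tight}) shows that whp $\tau<t_1$ and at most $\ell$ neurons are recruited by $\tau$.

Take $X_0=N^{\xi+2\kappa}$. By Eq.~(\ref{rung}), $M(\tau)\le N^{\xi+\lambda\kappa+o(1)}\le X_0/2$. At most $\ell+x(S)X_0/N=N^{O(\kappa)}$ neurons of $D_{X_0}$ are touched by $\tau$. Whp the $\Omega-1$ hubs do not ring in $(\tau,3t_1]$. By (F4), from time $\tau+t_1$ on, the good axis provides the interval in Lemma~\ref{lem:start}(b) with $\eta=(1-\xi)(1-\beta)$. Since $\eta-(\xi-s)=\beta(2\xi-1)>0$, that lemma gives $M(3t_1)\ge X_0$. Lemma~\ref{lem:growth} with $t_*=3t_1$ completes the proof of part (i).

\section{Probability of a nucleus}
\label{app:nucleus}

From now on $s>\lambda$. Let $S$ contain each neuron independently with probability $q=N^{-s+o(1)}$, independently of the network. A \emph{nucleus} is a sequence of distinct neurons $v_1,\dots,v_\Omega$ in which each $v_j$ has at least $\Omega$ in-neighbors in $S\cup\{v_1,\dots,v_{j-1}\}$. Types are ignored here, and $v_j$ may belong to $S$. Let $\cE$ be the event that a nucleus exists.

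Let $H=\{v:v\le N^\kappa\}$, and set
\begin{equation}
\eta=\begin{cases}(1-\Delta-s)/2,& s<1-\Delta,\\ (1-\lambda)(1-\beta)^2/4,& s\ge1-\Delta.\end{cases}
\end{equation}
In both cases $\eta<(1-\lambda)(1-\beta)$, that is, $\Delta+\eta<1-\lambda$. A neuron is \emph{heavy} if its weight is at least $N^{\Delta+\eta}$, and \emph{light} otherwise. All neurons of $H$ are heavy. We need two exceptional events:
\begin{itemize}
\item[$\cB_1$:] some neuron outside $H$ has two in-neighbors in $S$;
\item[$\cB_2$:] $s\ge1-\Delta$, and some light neuron has an in-neighbor in $H$ and a light in-neighbor in $S$.
\end{itemize}
Put $\cB=\cB_1\cup\cB_2$. The next estimate is in the spirit of the optimization over degrees used for subgraph counts \cite{hofstad}.

\begin{lemma}
\label{lem:nucleus}
$\PP(\cE)\le N^{-\theta+o(1)}$ and $\PP(\cE\cap\cB)\le N^{-\theta-\kappa_0+o(1)}$, where $\kappa_0=\kappa(2\lambda-1)/(\Omega^2+3)$.
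\end{lemma}

\begin{proof}
Write $\preceq$ for an inequality up to a factor $N^{o(1)}$. Put $\varepsilon=N^{-a}$ and $y_u=x_uN^{\lambda-1}$, so that $p_{uv}\lesssim\min(1,y_uv^{-\lambda})$. Let $z_j$ be the maximum of $\varepsilon$ and the $j$th largest value of $y_u$ in $S$, with $z_j=\varepsilon$ if $|S|<j$.

The sum $\sum_{u\in S}\min(1,y_u/\varepsilon)$ has mean $\preceq1$. By Chernoff's bound, it is $\preceq1$ outside a negligible event. We condition on such a set $S$. Then $\preceq1$ seeds have $y_u>\varepsilon$, and the other seeds have $\sum y_u\preceq\varepsilon$. In particular,
\begin{equation}
\label{massS}
x(S)\preceq z_1N^{1-\lambda}\le N^\lambda .
\end{equation}
Moreover, the sum of $p_{uv}$ over all seeds except the $j-1$ heaviest is $\preceq\min(1,z_jv^{-\lambda})$.

\emph{Step 1: a bound given $S$.} Let $Z_r$ be the conditional expected number of neurons with at least $r$ in-neighbors in $S$. Listing these in-neighbors by decreasing weight gives
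\begin{equation}
\label{Zr}
Z_r\preceq\sum_v\prod_{j=1}^r\min(1,z_jv^{-\lambda}).
\end{equation}
Let $m$ be the number of $j$ with $z_j\ge1$. Since $2\lambda>1$, we get $Z_r\preceq z_{m+1}\cdots z_r$ for $r\ge m+2$. If $m\ge1$, then also
\[
Z_{m+1}\preceq z_{m+1}\sum_vv^{-\lambda}\min(1,z_1v^{-\lambda})\lesssim z_{m+1}z_1^\beta .
\]
In a nucleus, $v_j$ has at least $\Omega-j+1$ in-neighbors in $S$. Connections into distinct neurons are independent. Keeping only those $v_j$ that need at least $\max(2,m+1)$ seeds, we obtain
\begin{equation}
\label{step1}
\PP(\cE\mid S)\preceq\max(1,z_1)^\beta\prod_{r=2}^{\Omega}\prod_{j=1}^r\min(1,z_j).
\end{equation}

Put $y_*=N^{\Delta+\lambda-1}<1$. If $z_1<y_*$, then $m=0$, all of $v_1,\dots,v_{\Omega-1}$ were kept, and we can use $v_\Omega$ too. It has one in-neighbor in $S$ and another in $S\cup\{v_1,\dots,v_{\Omega-1}\}$, a set of weight $\preceq N^\lambda$. By Eqs.~(\ref{sums}) and (\ref{massS}), summing over $v_\Omega$ gives an additional factor
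\[
\preceq\sum_v\frac{x(S)x_v}{N}\min(1,x_vN^{\lambda-1})\lesssim x(S)N^{-\Delta}\preceq z_1/y_* .
\]
In all cases, therefore, $\PP(\cE\mid S)\preceq\Phi=\prod_{j=1}^\Omega\varphi_j(z_j)$, where
\[
\varphi_1(z)=\max(1,z)^\beta\min(1,z)^{\Omega-1}\min(1,z/y_*),\qquad
\varphi_j(z)=\min(1,z)^{\Omega-j+1}\quad(j\ge2).
\]

\emph{Step 2: averaging over $S$.} Each $z_j$ equals either $\varepsilon$ or the value $y_u$ of a seed, and these seeds are distinct. Hence
\begin{equation}
\label{avg}
\mathbb{E}\,\Phi\le\prod_{j=1}^\Omega\Big[\varphi_j(\varepsilon)+q\sum_u\varphi_j(y_u)\Big].
\end{equation}
By Eq.~(\ref{sums}), $\#\{u:y_u\ge y\}\le N^{1-\beta}y^{-1-\beta}$. For $j<\Omega$, we have $\varphi_j(y)\le\min(y^2,y^\beta)$; for $j=1$ this uses $\Omega\ge3$. Thus $q\sum_u\varphi_j(y_u)\preceq N^{-b}$. For $j=\Omega$, we use $q\sum_uy_u\preceq N^{-a}$. Finally, $\varphi_1(\varepsilon)=N^{-(\Omega-1)a-c}$ and $\varphi_j(\varepsilon)=N^{-(\Omega-j+1)a}$ for $j\ge2$. So $\mathbb{E}\,\Phi\preceq N^{-\theta}$, which is the first claim.

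\emph{Step 3: the exceptional events.} If we restrict to $z_1>N^{\kappa_0}$, the first factor of Eq.~(\ref{avg}) becomes $q\sum_{y_u>N^{\kappa_0}}y_u^\beta\preceq N^{-b-\kappa_0}$. This case contributes $\preceq N^{-\theta-\kappa_0}$.

Now let $z_1\le N^{\kappa_0}$. We keep all of $v_1,\dots,v_{\Omega-1}$ and use $Z_r\preceq z_1\cdots z_r$. Relative to Eq.~(\ref{step1}), this loses at most a factor $N^{\Omega^2\kappa_0}$.

Suppose that $w\notin H$ has two in-neighbors in $S$. If $w$ is one of $v_1,\dots,v_{\Omega-1}$, then one sum (\ref{Zr}) is restricted to $v>N^\kappa$ and gains a factor $N^{-\kappa(2\lambda-1)}$. Otherwise we sum over $w$ in place of $v_\Omega$, which gives the factor
\[
z_1^2N^{-\kappa(2\lambda-1)}\le N^{2\kappa_0-\kappa(2\lambda-1)}\min(1,z_1/y_*).
\]
Hence $\PP(\cE\cap\cB_1\mid S)\preceq N^{-\kappa_0}\Phi$.

On $\cB_2\setminus\cB_1$, the neurons $v_1,\dots,v_{\Omega-1}$ lie in $H$. The light neuron $w$ that witnesses $\cB_2$ is therefore distinct from them. Let $L$ be the total weight of light seeds. Since $qN\preceq N^\Delta$, Chernoff's bound gives $L\preceq N^{\Delta+\eta}$ outside a negligible event. With Eq.~(\ref{massS}), $L\preceq N^{\Delta+\eta}\min(1,z_1/y_*)$. Summing over $w$ in place of $v_\Omega$ gives the factor
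\[
\frac{x(H)L}{N^2}\sum_{w\text{ light}}x_w^2\preceq N^{\lambda+\kappa-1+(2-\beta)(\Delta+\eta)}\min(1,z_1/y_*).
\]
The exponent equals $-4\eta+(2-\beta)\eta+\kappa\le-\eta$. So this case also has conditional probability $\preceq N^{-\kappa_0}\Phi$. Averaging over $S$ proves the second claim.
\end{proof}

\section{Return to the quiet state or ignition}
\label{app:return}

With inhibition the dynamics is not monotone. A failed attempt at ignition might leave behind activity that blocks later attempts. We show that this is much rarer than ignition.

We only consider times up to a fixed power of $N$. Outside a negligible event, every neuron has an effective ring in every such time interval of length $\ell$. We assume this from now on. Let $\zeta_t$ be the configuration in which a neuron is active if its last effective ring in $(t-\ell,t]$ exists and is noisy. This is the state of the network without connections. A neuron is \emph{free} when its state agrees with $\zeta_t$, and the network is \emph{quiet} when all neurons are free. A free neuron stays free while it is not suprathreshold. Any neuron becomes free after a time $\ell$ during which it is not suprathreshold.

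Put $W=\ell^2$. For an integer $k\ge0$, let \emph{run $k$} be the process started at time $k$ from $\zeta_k$, with the same network and clocks. If the true process is quiet at time $k$, it coincides with run $k$ from then on. In run $k$, the neurons with a noisy ring in $(k-\ell,k]$ count as touched at the start, so Appendix~\ref{app:growth} applies. We use Lemma~\ref{lem:nucleus} with $S$ equal to the set of neurons with a noisy ring in $(k-\ell,k+W+1]$.

The run is \emph{triggered} when $\Omega-1$ excitatory neurons of $H$ are active and, if $s\ge1-\Delta$, one more heavy excitatory neuron is active. Let $\tau$ be the first such time. The run \emph{returns} if it is quiet at some integer time in $(k,k+W]$. It \emph{fails} if either $\tau\le k+W$ and it has not ignited by $\tau+1$, or $\tau>k+W$ and it does not return.

\begin{lemma}
\label{lem:return}
Outside $\cE$ and a negligible event, run $k$ returns and does not ignite by time $k+W+1$. The probability that run $k$ fails is at most $N^{-\theta-\kappa_0+o(1)}$, uniformly in $k$.
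\end{lemma}

\begin{proof}
We discard negligible events throughout. All in-degrees are $O(N^\lambda)$. Given the network, the number of noisy rings during $(k,k+W]$ on $H$ and its in-neighbors is Poisson with mean at most $N^{\kappa-a+o(1)}$. So it is at most $\ln N$. The same holds with any single neuron in place of $H$. Therefore, if $A=H$ or $|A|<\Omega$, the window $(k,k+W]$ contains a \emph{gap} for $A$: a period of length $4\ell$ with no noisy ring on $A$ or its in-neighbors.

\emph{Step 1: $\cE$ does not occur.} Extend a sequence $v_1,v_2,\dots$ as in the definition of a nucleus for as long as possible. This gives a set $A$ with $|A|<\Omega$ such that no neuron outside $A$ has $\Omega$ in-neighbors in $S\cup A$. By induction over rings, all active neurons lie in $S\cup A$, and neurons outside $A$ are never suprathreshold. Since $|S|=o(N)$, there is no ignition. Fewer than $\Omega$ neurons are recruited.

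A time $\ell$ into a gap for $A$, all in-neighbors of $A$ outside $A$ are inactive. Then no neuron is suprathreshold. After a further time $\ell$, the run is quiet for the rest of the gap. This proves the first claim.

\emph{Step 2: $\cB$ does not occur.} Consider times before $\min(\tau,k+W)$. At most $\Omega-1$ excitatory neurons of $H$ are active. We claim that all excitatory neurons outside $H$ stay free.

Suppose that this has held so far and that $v\notin H$ is suprathreshold. Since $v$ has at most one in-neighbor in $S$, it has $\Omega-1$ active excitatory in-neighbors in $H$ and one more in $S\setminus H$. If $s<1-\Delta$, the run would already be triggered. If $s\ge1-\Delta$, the last in-neighbor is light for the same reason. As $\cB_2$ does not occur, $v$ is heavy. If $v$ is excitatory, an effective ring at $v$ then triggers the run. This proves the claim.

It also shows that each recruitment outside $H$ is of a heavy neuron, while $\Omega-1$ excitatory neurons of $H$ are active. Each recruitment of that kind triggers the run with conditional probability at least $p_0$. So there are at most $\ell$ of them, and at most $2N^\kappa$ neurons are recruited by time $\min(\tau,k+W)$.

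If $\tau>k+W$, take a gap for $H$. After a time $\ell$, no neuron of $H$ is suprathreshold. After $2\ell$, all of $H$ is inactive. All active excitatory neurons then lie in $S$, so no neuron is suprathreshold. After $3\ell$, the run is quiet. Thus it returns.

\emph{Step 3: the run is triggered.} Let $\cR$ be the event that $\tau\le k+W$ and at most $2N^\kappa$ neurons are recruited by $\tau$. It is determined at time $\tau$. By Steps 1 and 2, a failure outside $\cE\cap\cB$ requires $\cR$.

Take $\xi=\lambda$ and $X_0=N^{\lambda+2\kappa}$. On $\cR$, Eq.~(\ref{massS}) gives $M(\tau)\le X_0/2$. The set $S\cap D_{X_0}$ has mean size $N^{-b+O(\kappa)}$, so at most $2N^\kappa+\ell$ neurons of $D_{X_0}$ are touched by $\tau$. Given the past, with probability at least $1-\Omega N^{-\eta/2}$, none of the $\Omega-1$ or $\Omega$ neurons forming the trigger rings in $(\tau,\tau+N^{-\eta/2}]$.

Suppose that none rings. Then Lemma~\ref{lem:start} applies. If $s\ge1-\Delta$, the interval in (b) is that of the extra heavy neuron. If $s<1-\Delta$, (F4) provides it from time $\tau+N^{-\eta}$ on, because $FN^{1-\eta}=N^{\Delta+\eta+o(1)}$. Hence $M(\tau+N^{-\eta/2})\ge X_0$. Condition (\ref{Qcond}) holds because $Q\lesssim N^\lambda$ at all times. By Lemma~\ref{lem:growth}, the run ignites by $\tau+1$.

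So the probability of failure on $\cR$ is at most $\Omega N^{-\eta/2}\PP(\cR)$. By Step 1, ignition implies $\cE$, whence $\PP(\cR)\le2\PP(\cE)$. Lemma~\ref{lem:nucleus} now gives the second claim.
\end{proof}

The lower bound in part (ii) follows. Fix a small $\omega>0$. By a union bound, whp $\cE$ occurs for no $k\le N^{\theta-\omega}$. The true process is quiet at time $0$, and by Lemma~\ref{lem:return} it keeps returning without igniting. Therefore $T\ge N^{\theta-\omega}$ whp.

\section{The optimal fluctuation}
\label{app:plan}

It remains to show that, in a typical fixed network, triggers occur at rate at least $N^{-\theta-o(1)}$. Fix $\omega>0$ much smaller than $\kappa_0$. Let $h_1,\dots,h_{\Omega-1}$ be the heaviest excitatory neurons, which we now call the hubs. Whp their indices are at most $\ln N$, and each weight band used below has a positive fraction of excitatory neurons. We condition on such types. Whp the hubs are all interconnected, since $2\lambda>1$.

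For $0\le m\le\Omega-1$, a \emph{plan} consists of the interconnected hubs and the following distinct excitatory neurons:
\begin{itemize}
\item $m$ shared seeds of weight in $[N^{1-\lambda-\omega},2N^{1-\lambda-\omega}]$, each projecting to all hubs;
\item for each $j$, $\max(0,\Omega-j+1-m)$ private seeds of weight at most $2$ projecting to $h_j$;
\item only if $m=0$ and $s\ge1-\Delta$: a relay neuron of weight in $[N^{1-\lambda},2N^{1-\lambda}]$ that receives connections from all hubs, and a seed of weight at most $2$ projecting to it.
\end{itemize}
There are $N^{1-\beta-O(\omega)}$ candidates for a shared seed and $N^{\lambda+o(1)}$ for a private seed. There are $N^{1-\beta+o(1)}$ candidate relays, and hence $N^{1-\Delta+o(1)}$ pairs of a relay and its seed. Each count is a sum of independent indicators, the last one after conditioning on the candidate relays. So whp the number of plans is at least a constant times its mean.

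Let $U$ be the set of seeds of a plan. The number of plans multiplied by $F^{|U|}$ is at least $N^{-\theta_m-O(\omega)}$, where
\begin{equation}
\theta_0=a\sum_{r=2}^{\Omega}r+c,\qquad
\theta_m=mb+a\sum_{r=1}^{\Omega-m}r\quad(m\ge1).
\end{equation}
Since $a<b$, we have $\min_{m\ge1}\theta_m=b+\sum_{r=1}^{\Omega-1}\min(ra,b)$. This equals $\theta$ unless $(\Omega-1)a+c<b$, in which case $\theta_0=\theta$. Fix $m$ with $\theta_m=\theta$.

Put $d=N^{-\omega}$, take an integer $k\ge W+\ell$, and divide $(k,k+d]$ into $\Omega+1$ equal parts. A plan is \emph{executed} at $k$ if each of its neurons rings exactly once in $(k,k+d]$, the ring is effective, and the following schedule is met:
\begin{itemize}
\item the seeds have noisy rings in the first part and no noisy ring in $(k-W-\ell,k]$;
\item $h_j$ has a non-noisy ring in part $j+1$, and the relay, if any, has one in the last part.
\end{itemize}
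This has probability at least $F^{|U|}N^{-O(\omega)}$.

Let $S'$ be the set of neurons with a noisy ring in $(k-W-\ell,k+d]$. An executed plan is \emph{spoiled} if one of the following occurs:
\begin{itemize}
\item[(S1)] a neuron of $S'\setminus U$ is a hub, the relay, or an in-neighbor of one of them;
\item[(S2)] a neuron other than a hub has two in-neighbors in $S'$;
\item[(S3)] there is a relay, and some neuron outside the plan rings in $(k,k+d]$ and has both a hub and a member of $S'$ as in-neighbors.
\end{itemize}
Condition on the execution and on the connections required by the plan, and average over the rest. Then (S1) has probability at most $N^{-a+o(1)}$. Outside (S1), the probability of (S2) is at most
\[
\big[x(U)+N^{1-s}\big]^2N^{2\lambda-2+o(1)}+O(N^{-\lambda})\le N^{-2\omega+o(1)},
\]
where the second term accounts for the relay. With a relay, $x(U)=O(1)$ and $s\ge1-\Delta$. Then, as in Step 1 of Lemma~\ref{lem:nucleus}, the probability of (S3) outside (S1) is at most $d\,(1+N^{1-s})N^{-\Delta+o(1)}\le N^{-\omega+o(1)}$.

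By Markov's inequality, whp the network is such that the conditional probability of spoiling, averaged over its plans, is at most $1/2$. Two unspoiled executed plans have the same relay, by (S3), and the same set of seeds, by (S1). Thus only boundedly many can occur together. Let $\mathcal A_k$ be the event that some plan is executed at $k$ and is not spoiled. We have shown that, whp,
\begin{equation}
\label{rate}
\PP(\mathcal A_k\mid\text{network})\ge N^{-\theta-O(\omega)} .
\end{equation}

Suppose that $\mathcal A_k$ occurs and that the process is quiet at some time in $[k-W,k]$. By (S1) and (S2), it stays quiet until time $k$. Then the seeds become active. While at most $\Omega-2$ hubs are active, (S2) prevents any neuron other than a hub from being suprathreshold. By (S1), no active inhibitory neuron projects to a hub. So $h_1,\dots,h_{\Omega-1}$ become active in turn.

If there is no relay, run $k$ is now triggered, because either $s<1-\Delta$ or a shared seed, which is heavy, is active. If there is a relay, (S2) and (S3) keep all neurons outside the plan free until it rings. It then becomes active and triggers run $k$.

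Given the network, the events $\mathcal A_k$ at times $2W$ apart are independent and equally likely. By Eq.~(\ref{rate}), whp one of them occurs at some $k\le N^{\theta+O(\omega)}$. Since $\omega$ is much smaller than $\kappa_0$, Lemma~\ref{lem:return} shows that whp no run up to that time fails.

Let $k'\le k$ be the last integer time at which the true process is quiet. If $k'\le k-W$, then run $k'$ does not return, so it ignites by time $k+1$. Otherwise the argument above shows that $k'=k$ and that run $k$ is triggered by time $k+1$, so it ignites by time $k+2$. Hence $T\le N^{\theta+O(\omega)}$ whp. Since $\omega$ is arbitrarily small, part (ii) is proved.

Finally, consider bootstrap percolation from a seed set $S$ of density $N^{-s}$. Outside a negligible event, an outbreak implies $\cE$, so its probability is at most $N^{-\theta+o(1)}$. Conversely, take $g_i=0$ and choose $F$ so that the set $S$ of run $k$ has this density. Up to time $k+W+1$, the run stays inside the final bootstrap set. By Eq.~(\ref{rate}) and Lemma~\ref{lem:return}, it ignites by then with probability at least $N^{-\theta-O(\omega)}$. This proves the statement in Sec.~\ref{sec:results}.

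\begin{thebibliography}{99}
\bibitem{eguiluz} V.~M. Egu\'iluz, D.~R. Chialvo, G.~A. Cecchi, M. Baliki, and A.~V. Apkarian, Phys. Rev. Lett. \textbf{94}, 018102 (2005).
\bibitem{bonifazi} P. Bonifazi \emph{et al.}, Science \textbf{326}, 1419 (2009).
\bibitem{faisal} A.~A. Faisal, L.~P.~J. Selen, and D.~M. Wolpert, Nat. Rev. Neurosci. \textbf{9}, 292 (2008).
\bibitem{hgm} D. Holstein, A.~V. Goltsev, and J.~F.~F. Mendes, Phys. Rev. E \textbf{87}, 032717 (2013); arXiv:1211.6894.
\bibitem{goltsev} A.~V. Goltsev, F.~V. de Abreu, S.~N. Dorogovtsev, and J.~F.~F. Mendes, Phys. Rev. E \textbf{81}, 061921 (2010).
\bibitem{baxter} G.~J. Baxter, S.~N. Dorogovtsev, A.~V. Goltsev, and J.~F.~F. Mendes, \emph{Bootstrap percolation on complex networks}, arXiv:1003.5583.
\bibitem{af} H. Amini and N. Fountoulakis, \emph{Bootstrap percolation in power-law random graphs}, arXiv:1111.1339.
\bibitem{fkkm} N. Fountoulakis, M. Kang, C. Koch, and T. Makai, \emph{A phase transition regarding the evolution of bootstrap processes in inhomogeneous random graphs}, arXiv:1609.08892.
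\bibitem{detering} N. Detering, T. Meyer-Brandis, and K. Panagiotou, \emph{Bootstrap percolation in directed and inhomogeneous random graphs}, arXiv:1511.07993.
\bibitem{einarsson} H. Einarsson, J. Lengler, F. Mousset, K. Panagiotou, and A. Steger, \emph{Bootstrap percolation with inhibition}, arXiv:1410.3291.
\bibitem{karbasi} A. Karbasi, J. Lengler, and A. Steger, \emph{Normalization phenomena in asynchronous networks}, in Proceedings of ICALP 2015.
\bibitem{nam} D. Nam, \emph{A discontinuous phase transition in the threshold-$\theta\ge2$ contact process on random graphs}, arXiv:1907.05005.
\bibitem{olesker} S. Olesker-Taylor and A. Stauffer, \emph{Bootstrap percolation with recovery}, arXiv:2612.31668.
\bibitem{eckmann} J.-P. Eckmann \emph{et al.}, \emph{Leaders of neuronal cultures in a quorum percolation model}, arXiv:1009.5355.
\bibitem{orlandi} J.~G. Orlandi and J. Casademunt, \emph{Stochastic quorum percolation and noise focusing in neuronal networks}, arXiv:2010.16124.
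\bibitem{angel} O. Angel and B. Kolesnik, \emph{Large deviations for subcritical bootstrap percolation on the random graph}, arXiv:1705.06815.
\bibitem{michielan} R. Michielan, C. Stegehuis, and B. Zwart, \emph{Large deviations for subgraphs in inhomogeneous random graphs}, arXiv:2603.06261.
\bibitem{goh} K.-I. Goh, B. Kahng, and D. Kim, Phys. Rev. Lett. \textbf{87}, 278701 (2001).
\bibitem{lee} D.-S. Lee, K.-I. Goh, B. Kahng, and D. Kim, Nucl. Phys. B \textbf{696}, 351 (2004).
\bibitem{jltv} S. Janson, T. {\L}uczak, T. Turova, and T. Vallier, Ann. Appl. Probab. \textbf{22}, 1989 (2012).
\bibitem{hofstad} R. van der Hofstad, J.~S.~H. van Leeuwaarden, and C. Stegehuis, Ann. Appl. Probab. \textbf{31}, 501 (2021).
\end{thebibliography}

\end{document}
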